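\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\diam}{\operatorname{diam}}

\title{Polynomial Bounds for Drawing Upward Planar\\ Digraphs on Universal Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Upward Drawings on Universal Point Sets}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an upward planar digraph with $n$ vertices. Then $G$ has an upward planar drawing with straight edges, but this drawing may require a grid of exponential size. It has been open whether some set of polynomially many points, depending only on $n$, supports such a drawing of every $G$. We show that $n^{10/3}$ points, placed on $n$ vertical lines, are enough.

We also show that $\Omega(n^{1+\varepsilon})$ points are necessary, for an absolute constant $\varepsilon>0$. This separates the problem from its undirected version, where $n^{1+o(1)}$ points are known to suffice.
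\end{abstract}

\section{Introduction}

A point set is \emph{$n$-universal} if every planar graph with $n$ vertices has a planar straight-line drawing whose vertices are points of the set. Grids give universal sets of size $O(n^2)$~\cite{dFPP,Sch}. Bannister et al.~\cite{BCDE} improved the constant by a reduction to permutation patterns, and Gordon~\cite{Gordon} recently used their reduction to reach $n\cdot 2^{O(\sqrt{\log n})}$ points. Scheucher et al.~\cite{SSS} proved a lower bound of $(1.293-o(1))n$.

Much less is known for directed graphs. All digraphs in this paper are simple. A drawing is \emph{upward} if the $y$-coordinate strictly increases along every edge, and a digraph is \emph{upward planar} if it has an upward drawing without crossings. Every such digraph also has an upward planar straight-line drawing~\cite{DT,Kelly}. Call a point set \emph{upward $n$-universal} if every upward planar digraph with $n$ vertices has an upward planar straight-line drawing whose vertices are points of the set. Let $u(n)$ be the smallest size of an upward $n$-universal set.

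Grids cannot give a good bound on $u(n)$, because Di Battista et al.~\cite{DTT} found digraphs whose upward planar straight-line grid drawings all have exponential area. The question whether $u(n)$ is nevertheless polynomial goes back, to our knowledge, to Angelini et al.~\cite{AFGKMS}. We know of no earlier subexponential upper bound. Every planar graph has an upward planar orientation, so lower bounds for undirected graphs apply to $u(n)$ as well.

\subsection{Our Results}

We prove that $u(n)$ is polynomial, and that it is not almost linear; see Table~\ref{table:results}. The upper bound is proved in Sections~\ref{sec:columns} and~\ref{sec:rows}, and the lower bound in Section~\ref{sec:lower}. We do not determine the exact exponent.

\begin{table}[ht]
\centering
\caption{Bounds on the size of universal point sets for upward planar digraphs with $n$ vertices. Here $\varepsilon>0$ is an absolute constant.}
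\label{table:results}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
 & previous & new\\
\hline\hline
upper bound\ \ & exponential or larger (grids) & $n^{10/3}$\\
lower bound & $(1.293-o(1))n$~\cite{SSS} & \ $\Omega(n^{1+\varepsilon})$\ \\
\hline
\end{tabular}
\end{table}

Our construction resembles the method of Biedl et al.~\cite{BCDJL} for a different problem, drawing undirected trees with L-shaped edges on given points. They cut the drawing area recursively and connect each subproblem to the rest of the drawing only through reserved axis-parallel rays. To deal with unbalanced splits, they follow the largest subtree until its size drops by a constant factor. They then count used and wasted points by recurrence relations.

We follow their style of recurrence in Section~\ref{sec:rows}. We cut an upward drawing into horizontal bands. If a band is very flat, the straight edges that leave it hardly move sideways while they are inside it. They therefore behave like reserved vertical rays, wherever their other ends may be. Our main new step, Lemma~\ref{lem:split}, shows that a band can always be cut so that each vertex needs only one ray upward and one ray downward. For the lower bound we show that a constant fraction of the points must be wasted at every level of a suitable recursion.

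\subsection{Further Background}

Polynomial bounds were known for restricted digraphs and for edges with bends. Quadratic grids suffice for planar $st$-graphs that have no transitive edges~\cite{DTT} or that have a bitonic $st$-ordering~\cite{Gronemann}. With two bends per edge, any $n$ points of distinct heights suffice~\cite{GLMSW}. There are also results on drawing oriented paths and caterpillars on arbitrary point sets; see Arseneva et al.~\cite{Arseneva}.

Several of our ingredients come from earlier work. Stretching one coordinate, so that segments behave like axis-parallel paths, was used by Bukh et al.~\cite{BMN}, and for universal point sets by Fulek and T\'oth~\cite{FT} and Bannister et al.~\cite{BCDE}. Our condition on bands is a two-sided relative of Gronemann's bitonicity~\cite{Gronemann}. The set of rows in Section~\ref{sec:rows} is a minor-universal ordered binary tree, written as a set of numbers. Such trees were constructed by Hrube\v{s} et al.~\cite{HWY} and Gawrychowski et al.~\cite{GKLPS}. Our version is essentially that of~\cite{GKLPS}, and we prove it only to be self-contained. Steiner~\cite{Steiner} combined random triangulations with a count of sign patterns to study simultaneous drawings on exactly $n$ points.

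%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Drawing on $n$ Columns}
\label{sec:columns}

In this section we draw an upward planar digraph $G=(V,E)$ with $n\ge2$ vertices using the $x$-coordinates $1,\dots,n$. The $y$-coordinates will only have to be clustered according to a binary tree.

By adding edges we may assume that $G$ has a single source $s$ and a single sink $t$~\cite{DT,Kelly}. Fix an upward planar drawing in which the vertices have distinct heights. Attach a dummy edge entering $s$ from below and a dummy edge leaving $t$ upward. Every vertex $v$ now has a nonempty left-to-right list $\inn(v)$ of incoming edges and a nonempty list $\out(v)$ of outgoing edges.

\para{Sweeps.}
Move a horizontal line upward and maintain the left-to-right list of the edges that it meets. A set of consecutive entries of a list is a \emph{block}. When the line passes $v$, the block $\inn(v)$ is replaced by $\out(v)$.

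These replacements can be carried out in any topological order. Indeed, suppose that $v$ is processed directly after $u$ and that $(u,v)\notin E$. Then the block $\inn(v)$ lies entirely on one side of the nonempty block $\out(u)$, so the two replacements commute. Any two topological orders are connected by such exchanges.

A \emph{down-set} is a set $A\subseteq V$ that contains all in-neighbours of its members. Let $L(A)$ be the list obtained by processing $A$. By the same exchange argument, it does not depend on the topological order in which $A$ is processed.

\para{Bands.}
A \emph{band} is a pair $(P,Q)$ of down-sets with $P\subsetneq Q$. Its vertices are those of $Q\setminus P$, its \emph{bottom list} is $L(P)$, and its \emph{top list} is $L(Q)$. The band is \emph{tidy} if, for each of its vertices $v$,
\begin{itemize}
\item the edges of the bottom list that enter $v$ form a (possibly empty) block, and
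\item the edges of the top list that leave $v$ form a (possibly empty) block.
\end{itemize}
Each of these blocks will follow one vertical ray from $v$ to the boundary of the band. The band $(\emptyset,V)$ is tidy, since each of its two lists is a single dummy edge.

\begin{lemma}
\label{lem:split}
For every tidy band $(P,Q)$ with at least two vertices there is a down-set $A$ with $P\subsetneq A\subsetneq Q$ such that $(P,A)$ and $(A,Q)$ are tidy.
\end{lemma}
\begin{proof}
The conditions on $L(P)$ and $L(Q)$ are inherited from $(P,Q)$. So we need a down-set $A$ with $P\subsetneq A\subsetneq Q$ such that
\begin{enumerate}
\item[(a)] for each $u\in A\setminus P$, the edges of $L(A)$ that leave $u$ form a block, and
\item[(b)] for each $v\in Q\setminus A$, the edges of $L(A)$ that enter $v$ form a block.
\end{enumerate}
Adding a minimal vertex of $Q\setminus P$ to $P$ gives a down-set that satisfies (a). Among all down-sets strictly between $P$ and $Q$ that satisfy (a), let $A$ be a largest one.

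Suppose that (b) fails for $v$. Then $L(A)$ has two edges $e,e'$ entering $v$ such that the block $I$ strictly between them is nonempty and has no edge entering $v$. Continue the sweep from $A$ through $Q\setminus A$, and stop just before $v$. The edges $e$ and $e'$ stay in the list, so each replacement takes place either between them or outside them. Let $W$ be the set of vertices whose replacement takes place between them, and let $I'$ be the block between them when we stop. Since $\inn(v)$ is now a block, all edges of $I'$ enter $v$. Hence $I\cap I'=\emptyset$. It follows that $W\neq\emptyset$ and that all edges of $I'$ have their tails in $W$.

Every edge that enters a vertex of $W$ belongs to $I$ or leaves an earlier vertex of $W$. So $A'=A\cup W$ is a down-set, and $L(A')$ is $L(A)$ with $I$ replaced by $I'$. Also $A'\subseteq Q\setminus\{v\}$. We check that $A'$ satisfies (a).

If $u\in W$, then all edges of $L(A')$ that leave $u$ lie in $I'$ and enter $v$. Since $G$ is simple, there is at most one. If $u\in A\setminus P$, let $J$ be the block of edges of $L(A)$ that leave $u$. The edges of $L(A')$ that leave $u$ are those of $J\setminus I$. Since $G$ is simple, $J$ does not contain both $e$ and $e'$. So $J\setminus I$ lies on one side of $I$, and it is a block of $L(A')$.

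Thus $A'$ satisfies (a), which contradicts the choice of $A$. \qed
\end{proof}

From now on, a \emph{tree} is a rooted tree in which every internal node has one \emph{lower} and one \emph{upper} child. This orders its leaves from bottom to top. Starting from $(\emptyset,V)$, apply Lemma~\ref{lem:split} until every band has a single vertex. We obtain a tree $T$ whose nodes are tidy bands. Its leaves, from bottom to top, give a topological order $v_1,\dots,v_n$ of $G$.

\para{The sketch.}
The sweep in the order $v_1,\dots,v_n$ gives an upward planar polyline drawing as follows. On the line $y=i+\frac12$, mark one point for each edge of $L(\{v_1,\dots,v_i\})$, in order. On the line $y=i$, do the same, but replace the block $\out(v_i)$ by a single point for $v_i$. Join the points of each edge on consecutive lines, and discard the dummy edges. We call this drawing the \emph{sketch}.

\para{Reserving rays.}
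Let $e=(u,v)$ be an edge. Consider the lowest common ancestor of $u$ and $v$ in $T$, and let $v_i$ be the last leaf of its lower child. In the sketch, we say that $u$ \emph{owns} the part of $e$ with $y\le i$, and that $v$ owns the part with $y\ge i+1$.

The \emph{stem} $\gamma_u$ of a vertex $u$ consists of $u$, an owned part of an outgoing edge that reaches highest, and an owned part of an incoming edge that reaches lowest (where such edges exist). The stems are pairwise disjoint compact $y$-monotone curves, possibly single points. We choose the columns according to their left-to-right order.

\begin{lemma}
\label{lem:columns}
There is a bijection $x\colon V\to\{1,\dots,n\}$ with the following property. If the part of an edge $e$ owned by $u$ reaches the height of a vertex $w\ne u$, then $w$ is left of $e$ in the sketch if and only if $x(w)<x(u)$.
\end{lemma}
\begin{proof}
Write $u\prec w$ if some horizontal line meets $\gamma_u$ to the left of $\gamma_w$. Since the stems are disjoint, this then holds on every horizontal line that meets both. So $\prec$ has no cycle of length at most two. Suppose that it has a longer cycle. Take a shortest one, and on it a stem whose top end is lowest. The horizontal line through this end meets both the predecessor and the successor of that stem. So the stem can be skipped, a contradiction. Hence $\prec$ is acyclic, and we let $x$ be a linear extension of it.

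Let $e,u,w$ be as in the statement. By symmetry, assume that $e$ leaves $u$. The stem $\gamma_u$ also reaches the height of $w$, along some edge $e^*$ leaving $u$. By the choice of $x$, the vertex $w$ is left of $e^*$ if and only if $x(w)<x(u)$. It remains to show that $w$ does not lie between $e$ and $e^*$.

Let $S$ be the lower child of the lowest common ancestor of the ends of $e$. The band $S$ contains $u$ and $w$, and its top list contains $e$. It also contains $e^*$, because the part of $e^*$ owned by $u$ reaches at least as high as that of $e$. Suppose that $w$ lies between $e$ and $e^*$, and follow a directed path from $w$ towards $t$ until it leaves $S$. By planarity the path stays between $e$ and $e^*$ within $S$. Its last edge therefore lies between them in the top list of $S$, and the tail of this edge is not $u$. This is impossible, since $S$ is tidy. \qed
\end{proof}

\para{Flattening the bands.}
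Let $y$ be a strictly increasing map from the leaves of a tree to $\mathbb R$. For an internal node, let $A$ and $B$ be the images of the leaves of its lower and upper child. We call $y$ \emph{clustered} if every internal node satisfies
\begin{equation}
\label{eq:clustered}
\max\{\diam A,\ \diam B\}\ \le\ \frac{\min B-\max A}{n}.
\end{equation}

\begin{theorem}
\label{thm:columns}
For every upward planar digraph with a set $V$ of $n$ vertices, there are a tree $T$ with leaf set $V$ and a bijection $x\colon V\to\{1,\dots,n\}$ such that the following holds. For every clustered map $y$ of $T$, placing each vertex $v$ at $(x(v),y(v))$ gives an upward planar straight-line drawing.
\end{theorem}
\begin{proof}
Take $T$ and $x$ as above. The vertices have the same vertical order as in the sketch, so the drawing is upward.

We first show that if $e=(u,v)$ is an edge and $y(u)<y(w)<y(v)$, then $w$ lies strictly on the same side of $e$ as in the sketch. The vertex $w$ belongs to one of the two children of the lowest common ancestor of $u$ and $v$. By symmetry, assume that it is the lower child. Then $u$ owns the part of $e$ at the height of $w$ in the sketch. By~\eqref{eq:clustered}, the $x$-coordinate of the segment $uv$ at height $y(w)$ differs from $x(u)$ by
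\[
|x(v)-x(u)|\cdot\frac{y(w)-y(u)}{y(v)-y(u)}\ \le\ \frac{n-1}{n}\ <\ 1 .
\]
Since $|x(w)-x(u)|\ge1$, the vertex $w$ is not on the segment, and it is left of the segment exactly when $x(w)<x(u)$. Lemma~\ref{lem:columns} gives the claim.

Now consider two edges $e,e'$. If their height ranges share at most one value, they can meet only in a common endpoint. Otherwise the ranges share an interval whose ends are the heights of two vertices. In the sketch one edge, say $e$, is left of the other between these two vertices. Each of the two vertices is either a common endpoint, or an endpoint of one edge that lies strictly inside the height range of the other. They are not both common endpoints. By the claim, $e$ is weakly left of $e'$ at both ends of the interval and strictly left at one of them. As $e$ and $e'$ are segments, they meet at most in a common endpoint. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
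\section{A Universal Set of Rows}
\label{sec:rows}

In this section we find one set of $y$-coordinates that serves all trees with $n$ leaves. The number $n$ in~\eqref{eq:clustered} stays fixed throughout. A finite set $Z\subset\mathbb R$ \emph{carries} a tree if the tree has a clustered map into $Z$. We write $T_r$ for the subtree of $T$ rooted at $r$.

Given sets $Z$ and $Z'$, map them by increasing affine maps into $[-\frac1n,0]$ and $[1,1+\frac1n]$, respectively, and let $Z*Z'$ be the union of the images. This set carries every tree that $Z$ or $Z'$ carries. It also carries every tree whose root has a lower subtree carried by $Z$ and an upper subtree carried by $Z'$.

We solve two kinds of subproblem by simultaneous recursion on a real parameter $m$. In the \emph{$f$-problem}, where $m\ge1$, we need a set $Y_m$ that carries every tree with at most $m$ leaves. We write $f(m)=|Y_m|$. In the \emph{$g$-problem}, where $m>0$, a set $Z$ is given. We need a set $\Gamma_m(Z)$ that carries a tree $T$ whenever $T$ has a node $r$ such that $Z$ carries $T_r$ and at most $m$ leaves lie outside $T_r$. This set will have $|Z|+g(m)$ elements, where $g(m)$ does not depend on $Z$.

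For $1\le m<2$ let $Y_m$ be a single number, so $f(m)=1$. For $m<1$ let $\Gamma_m(Z)=Z$, so $g(m)=0$.

\para{$f$-build.}
For $m\ge2$, put
\[
Y_m=\Gamma_{0.4m}\bigl(Y_{0.6m}*Y_{0.6m}\bigr).
\]
Let $T$ have at most $m$ leaves. If it has at most $0.6m$ leaves, then $Y_{0.6m}$ carries it, and hence so does $Y_m$. Otherwise, walk down from the root for as long as some child has more than $0.6m$ leaves. The node $r$ at which we stop has more than $0.6m>1$ leaves, and each of its two children has at most $0.6m$. So $Y_{0.6m}*Y_{0.6m}$ carries $T_r$, and fewer than $0.4m$ leaves lie outside $T_r$. Thus $Y_m$ carries $T$, and
\begin{align}\tag{$f$}
f(m)=2f(0.6m)+g(0.4m).
\end{align}

\para{$g$-build.}
For $m\ge1$, put
\[
Z_1=\Gamma_{m/2}(Z),\qquad Z_2=Y_m*(Z_1*Y_m),\qquad \Gamma_m(Z)=\Gamma_{m/2}(Z_2).
\]
Let $T$ and $r$ be as in the $g$-problem. If $r$ is the root, then all three sets carry $T$. Otherwise let $r_0,\dots,r_k=r$ be the path from the root to $r$, and let $n_i$ be the number of leaves in the subtree of the sibling of $r_i$. Then $n_1+\dots+n_k\le m$. Take the largest $i\le k$ with $n_1+\dots+n_{i-1}\le m/2$. Then also $n_{i+1}+\dots+n_k\le m/2$, so $Z_1$ carries $T_{r_i}$. The set $Z_2$ has a copy of $Y_m$ on each side of $Z_1$. So it carries $T_{r_{i-1}}$, whether $r_i$ is the lower or the upper child. At most $m/2$ leaves lie outside $T_{r_{i-1}}$. Thus $\Gamma_m(Z)$ carries $T$, and
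\begin{align}\tag{$g$}
g(m)=2g(m/2)+2f(m).
\end{align}

\begin{theorem}
\label{thm:upper}
For every $n$ there is an upward $n$-universal set of at most $n^{10/3}$ points.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:columns}, the set $\{1,\dots,n\}\times Y_n$ is upward $n$-universal. Appendix~\ref{app:rows} derives $f(n)\le n^{7/3}$ from ($f$) and ($g$). \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wasted Points---the Lower Bound}
\label{sec:lower}

In this section we construct random digraphs that waste points in every drawing. The construction rests on a count of parameters. A triangulation with $k$ vertices has $2k$ coordinates and about $2k$ faces. In an upward drawing, we can confine subgraphs to the part of a face below its middle vertex, or to the part above it. This gives about $4k$ regions, each with its own demand for points. The $2k$ coordinates cannot match most choices of these demands closely.

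\para{Tiles.}
Take a planar straight-line drawing in which all faces, including the outer one, are triangles and all vertices have distinct heights. Direct its edges upward. We call the resulting digraph, with its outer triangle, a \emph{tile}. A \emph{proper drawing} of a tile is an upward planar straight-line drawing in which the same three vertices bound the outer face. A tile \emph{fits} a point set $X$ if it has a proper drawing with all vertices in $X$. A maximal planar graph has only one embedding on the sphere, up to reflection. Hence each 3-cycle of a tile encloses the same vertices in all proper drawings.

Fix a tile $H$ with 20 vertices. It has 54 edges and 35 inner faces. Each inner face has a \emph{middle vertex}, with one incoming and one outgoing edge on that face. In a proper drawing, the horizontal line through the middle vertex cuts the face into two open triangles, its lower and upper \emph{half}. Number the halves $1,\dots,70$.

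\para{The random tiles.}
Let $M$ be a large integer constant, and let $G_0$ be a single triangle. To form $G_{j+1}$, take $M$ independent samples of $G_j$, called its \emph{pieces}. Independently, choose a uniformly random vector $w=(w_1,\dots,w_{70})$ of nonnegative integers with sum $M$. Assign the first $w_1$ pieces to half~1, the next $w_2$ pieces to half~2, and so on.

Shrink the pieces and place them inside their halves in the drawing of $H$, so that the pieces of each half have disjoint height ranges. In each half, join the top vertex of every piece to the bottom vertex of the next higher piece. In a lower half, also join the top vertex of the highest piece to the middle vertex of the face. In an upper half, join the middle vertex to the bottom vertex of the lowest piece. Perturb the vertices into general position with distinct heights, complete the drawing to a triangulation, and direct the new edges upward. The result is $G_{j+1}$.

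In any proper drawing of $G_{j+1}$, the pieces and $H$ are drawn properly. The closed outer triangles of the pieces are pairwise disjoint, and each lies inside its face of $H$. The directed paths to and from the middle vertices force each of them into its own half.

The number $n_j$ of vertices of $G_j$ satisfies $n_0=3$ and $n_{j+1}=Mn_j+20$. So $n_j\le4M^j$ when $M\ge21$. We will show that the number of points needed grows by a factor of $M+1$ per level.

\para{Two counting lemmas.}
Both lemmas are proved in Appendix~\ref{app:counting}, and their implied constants are absolute. The first will let us apply the induction hypothesis to all small triangles at once.

\begin{lemma}
\label{lem:containers}
For every finite point set $X$ and every $\rho>1$, there is a family of $O(\rho^6)$ subsets of $X$ with the following property. For each closed triangle $\Delta$ with corners in $X$, some member consists of $X\cap\Delta$ and at most $3|X|/\rho$ further points.
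\end{lemma}

Given a nonempty finite point set $X$, define the \emph{mass} of a set $D$ to be $(M+1)|X\cap D|/|X|$. Call $w\in\mathbb Z^{70}$ \emph{feasible} for $X$ if $H$ has a proper drawing, with vertices anywhere in the plane, in which the mass of half $i$ differs from $w_i$ by at most 3 for every $i$.

\begin{lemma}
\label{lem:feasible}
For every nonempty finite point set $X$, the number of feasible vectors is $O((M\log M)^{40})$.
\end{lemma}

\para{Counting the waste.}
Put $F_j=2(M+1)^j$.

\begin{lemma}
\label{lem:waste}
If $M$ is large enough, then for every $j\ge0$ and every set $X$ of at most $F_j$ points, $G_j$ fits $X$ with probability at most $M^{-28}$.
\end{lemma}
\begin{proof}
A triangle does not fit two points, so the statement holds for $j=0$. Assume it for $j$, and consider $G_{j+1}$. By adding points we may assume that $|X|=F_{j+1}$. Then $X$ has mass $M+1$, and mass 1 corresponds to $F_j$ points.

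Call a piece \emph{cheap} if it has a proper drawing on $X$ whose closed outer triangle has mass at most $1-1/M$. This depends only on the piece and on $X$. Apply Lemma~\ref{lem:containers} with $\rho=3M(M+1)$. The family has $O(M^{12})$ members, which is at most $M^{13}$ for large $M$, and the further points have mass at most $1/M$. So a cheap piece fits a member with at most $F_j$ points. By the induction hypothesis, a given piece is cheap with probability at most $M^{13}\cdot M^{-28}=M^{-15}$. The pieces are independent, so
\begin{equation}
\label{eq:cheap}
\Pr[\text{at least two pieces are cheap}]\le\binom M2M^{-30}\le\tfrac12M^{-28}.
\end{equation}

Suppose that at most one piece is cheap and that $G_{j+1}$ has a proper drawing on $X$. In this drawing, any $q\le M$ of the pieces cover mass at least $(q-1)(1-1/M)\ge q-2$. Half $i$ contains $w_i$ pieces and is disjoint from the other $M-w_i$. Its mass is therefore at least $w_i-2$ and at most
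\[
(M+1)-(M-w_i-2)=w_i+3 .
\]
Hence $w$ is feasible for $X$. But $w$ is uniform among $\binom{M+69}{69}\ge M^{69}/69!$ vectors. By Lemma~\ref{lem:feasible},
\begin{equation}
\label{eq:feasible}
\Pr[w\text{ is feasible}]=O\bigl(M^{-29}\log^{40}M\bigr)\le\tfrac12M^{-28}
\end{equation}
for large $M$. Adding \eqref{eq:cheap} and \eqref{eq:feasible} completes the induction step. None of the conditions on $M$ depends on $j$ or $X$. \qed
\end{proof}

\begin{theorem}
\label{thm:lower}
There is a constant $\varepsilon>0$ such that every upward $n$-universal set has $\Omega(n^{1+\varepsilon})$ points.
\end{theorem}
\begin{proof}
Fix $M\ge21$ as in Lemma~\ref{lem:waste}, and define $\varepsilon$ by $M^{1+\varepsilon}=M+1$. Let $X$ be upward $n$-universal, where $n\ge11$, and let $j$ be the largest integer with $8M^j+3\le n$.

Suppose that $|X|\le F_j$. By Lemma~\ref{lem:waste}, some outcome $G$ of $G_j$ does not fit $X$. Place two copies of $G$ side by side inside a triangle. Add vertices inside this triangle and outside both copies until there are $n$, and complete the drawing to a tile. This tile has an upward planar straight-line drawing on $X$. The outer face of that drawing is an inner face of at most one of the two copies. So the other copy is drawn properly, a contradiction.

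Thus $|X|>F_j=2(M^j)^{1+\varepsilon}$, and $M^j>(n-3)/(8M)$ by the choice of $j$. \qed
\end{proof}

\section{Conclusions}

We have shown that $\Omega(n^{1+\varepsilon})\le u(n)\le n^{10/3}$. So upward drawings need only polynomially many points, but polynomially more than undirected drawings. Our $\varepsilon$ is extremely small, and the correct exponent remains open. Do $O(n^2)$ points suffice?

Lemma~\ref{lem:split} uses the freedom to choose the topological order. Is there still a universal set of polynomial size when the vertical order of the vertices is prescribed?

\appendix

\section{Analysis for the Set of Rows}
\label{app:rows}

\begin{proof}[of Theorem~\ref{thm:upper}, continued]
Let $\alpha=7/3$ and $\beta=3.32$. We show that $f(m)\le m^\alpha$ for $m\ge1$ and $g(m)\le\beta m^\alpha$ for $m>0$. We use induction along the recursion. It terminates because ($f$) refers only to arguments of at most $0.6m$, while ($g$) refers only to $g(m/2)$ and $f(m)$.

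The base values, $f(m)=1$ for $1\le m<2$ and $g(m)=0$ for $m<1$, satisfy the bounds. For the other values we use
\[
0.6^\alpha<0.3037,\qquad 0.4^\alpha<0.1179,\qquad 2^{1-\alpha}<0.397 .
\]
If $m\ge2$, then $0.6m\ge1$, and ($f$) gives
\[
f(m)\le(2\cdot0.3037+3.32\cdot0.1179)\,m^\alpha<0.999\,m^\alpha .
\]
If $m\ge1$, then ($g$) gives
\[
g(m)\le(0.397\cdot3.32+2)\,m^\alpha<3.319\,m^\alpha<\beta m^\alpha .
\]
Hence $\{1,\dots,n\}\times Y_n$ has $n\cdot f(n)\le n^{10/3}$ points. \qed
\end{proof}

\section{Proofs of Lemmas~\ref{lem:containers} and~\ref{lem:feasible}}
\label{app:counting}

We use three standard theorems.
\begin{description}
\item[Cuttings] (\cite{CF}, \cite[Section~4.5]{Mat}). For $N$ lines and $1<\rho<N$, the plane can be subdivided into $O(\rho^2)$ possibly unbounded triangles such that the interior of each is met by at most $N/\rho$ of the lines.
\item[Nets] (\cite{HW}, \cite[Chapter~10]{Mat}). Fix a family of regions of bounded VC-dimension. For every finite set $X$ and every $r\ge2$, some subset of $X$ of size $O(r\log r)$ meets every region that contains at least $|X|/r$ points of $X$. Boolean combinations of a bounded number of half-planes form such a family.
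\item[Sign patterns] (\cite{Warren}, \cite[Section~6.2]{Mat}). For $N\ge d\ge2$, a list of $N$ real polynomials of degree at most $D$ in $d$ variables takes at most $(50DN/d)^d$ sign patterns in $\{-,0,+\}^N$.
\end{description}

\begin{proof}[of Lemma~\ref{lem:containers}]
The statement is invariant under rotation, so assume that no two points of $X$ lie on a vertical line. Represent the line $y=ax+b$ by the point $(a,b)$ of a dual plane. A point $p=(p_1,p_2)\in X$ gives the affine function $\varphi_p(a,b)=p_2-ap_1-b$, whose zero set is a line in the dual plane.

Say that a line \emph{crosses} a convex set if it meets the set without containing it. We cover the dual plane by $O(\rho^2)$ convex cells, each crossed by at most $|X|/\rho$ of the zero lines. If $\rho<|X|$, take the interiors, open sides and corners of the triangles of a cutting. A line that crosses an open side also meets the interior of its triangle, and no line crosses a corner. If $\rho\ge|X|$, take the faces, edges and vertices of the arrangement of the zero lines.

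For a cell $C$, let $X_C^+$ be the set of all $p\in X$ such that $\varphi_p\ge0$ somewhere on $C$. If $(a,b)\in C$, then $X_C^+$ contains all points of $X$ on or above the line $y=ax+b$. Any other $p\in X_C^+$ has $\varphi_p(a,b)<0$, so its zero line crosses $C$. There are at most $|X|/\rho$ such points. Define $X_C^-$ in the same way for the points on or below a line.

A closed triangle with corners in $X$ is the intersection of three closed half-planes with non-vertical boundaries. So the $O(\rho^6)$ intersections of three sets of the form $X_C^\pm$ are the required family. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:feasible}]
By the theorem on nets, some set $R\subseteq X$ of size $O(M\log M)$ meets every symmetric difference of two open triangles that has mass at least 1.

Regard the coordinates of the vertices of $H$ as 40 real variables. For each $p\in R$ and each of the 54 edges $(a,b)$ of $H$, take the orientation determinant of $a,b,p$. For each $p\in R$ and each of the 20 vertices, take the difference of their $y$-coordinates. These are $74|R|$ polynomials of degree at most 2, so they take $O(|R|^{40})$ sign patterns.

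In a proper drawing, $p$ lies in the open face $abc$ exactly when the triples $(a,b,p)$, $(b,c,p)$ and $(c,a,p)$ have the same nonzero orientation. Comparing its height with that of the middle vertex then tells us which half, if any, contains it. So the sign pattern determines the points of $R$ in every half.

For each feasible vector, choose a drawing that shows its feasibility. Suppose that the drawings for $w$ and $w'$ have the same sign pattern. Then for each $i$ the two versions of half $i$ contain the same points of $R$, so their masses differ by less than 1. Hence $|w_i-w_i'|<3+1+3$. Each sign pattern therefore belongs to at most $13^{70}$ feasible vectors, and there are $O((M\log M)^{40})$ in total. \qed
\end{proof}

\end{document}
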